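# A short proof of the stability of Mayer–Vietoris spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torras and Pennig proved that compatible ε-acyclic equivalences between two diagrams of cell complexes induce an ε-interleaving of their spectral sequences from the first page on. We give a self-contained proof, with the same hypotheses and constant, from one inclusion and one induction. Separately, we show that their dimension-free bound for a change of cover is false, and we prove a replacement of optimal order.

## 1. Introduction

**Known results.** The title result of Torras and Pennig [TP, Theorem 6.5] is the stability of the spectral sequence of a persistent diagram over a simplicial complex $K$. It rests on the stability of geometric realizations [TP, Theorem 5.2]. All statements and numbers quoted from [TP] refer to the arXiv version of May 2021.

The approximate nerve theorems of Govc–Skraba [GS] and Cavanna–Sheehy [CS] are related, as are Nelson's filtered carriers [N]. These results interleave persistent homology, not whole spectral sequences. The only proof of the spectral sequence theorem that I know is the original one. It has four stages:

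1. Identify the total complex with the chains of the geometric realization.
2. Attach a local diagram to every cell and every shift, and show by an auxiliary spectral sequence that its realization is acyclic.
3. Check separately that these realizations respect faces, shifts and composition.
4. Invoke the acyclic carrier theorem.

**What is new.** The proof in §3 omits stages 1, 2 and 4, and replaces stage 3 by a single inclusion. The idea is to treat a map of total complexes as a matrix of chains, and to build it over the chain complex of $K$, one row of the *target* double complex at a time. In this order, every obstruction is a cycle in a complex that is acyclic *by hypothesis*. No union of carriers has to be proved acyclic.

Sections 2 and 3 contain the whole statement and proof. The rest is supplementary. Section 4 recovers [TP, Theorem 5.2] and weakens the hypotheses needed for the pages. Section 5 treats the change-of-cover statement [TP, Theorem 7.10]. That statement cannot be proved at full strength, because it is false. We give a counterexample and a corrected bound.

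**Borrowed ideas.** Our support condition is the algebraic form of the one in [TP]. Triangular maps over a simplicial complex appear in Ranicki–Weiss [RW]. Clearing rows is the classical staircase argument [W, Lemma 2.7.3], applied here to maps instead of chains. Barr [B] also uses double complexes to treat acyclic models.

## 2. The theorem

As in [TP], complexes are finite regular CW complexes. Maps are cellular and send closed cells onto subcomplexes. We write $C(X)$ for cellular chains over a fixed field. *Acyclic* means nonempty with zero reduced homology. The image of a cell as a set always means the image of its closure.

A *carrier* $F:X\rightrightarrows Y$ assigns to each cell $c$ a subcomplex $F(c)\subseteq Y$, with $F(c')\subseteq F(c)$ when $c'$ is a face of $c$. For a subcomplex $Z$, put $F(Z)=\bigcup_{c\in Z}F(c)$. Carriers can then be composed. A map defines a carrier by taking images.

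Fix a simplicial complex $K$ with ordered vertices. A *diagram* $A$ consists of complexes $A_\sigma$ for $\sigma\in K$ and functorial maps $A_\sigma\to A_\tau$ for $\tau\subseteq\sigma$. Write $Z|\tau$ for the image in $A_\tau$ of a cell or subcomplex $Z$ of $A_\sigma$.

A *$K$-carrier* $F:A\rightrightarrows B$ is a family of carriers $F_\sigma:A_\sigma\rightrightarrows B_\sigma$ such that
$$F_\sigma(c)|\tau\ \subseteq\ F_\tau(c|\tau)\qquad(\tau\subseteq\sigma,\ c\in A_\sigma).\tag{1}$$
It is *acyclic* if all the complexes $F_\tau(c|\tau)$ are acyclic. By taking unions, (1) also holds for subcomplexes, so composites of $K$-carriers are $K$-carriers. Morphisms of diagrams are $K$-carriers.

A *persistent diagram* $D$ is a functor $a\mapsto D_a$ from $(\mathbb R,\le)$ to diagrams. We denote all structure maps $D_a\to D_b$, and the maps they induce, by $s$. An *$(\varepsilon,K)$-acyclic carrier* $F:D\rightrightarrows L$ is a family of $K$-carriers $F_a:D_a\rightrightarrows L_{a+\varepsilon}$ such that
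$$sF_a\subseteq F_b\,s\quad\text{and}\quad F_b\,s\text{ is acyclic}\qquad(a\le b).\tag{2}$$
This is [TP, Definition 5.1]. Taking $b=a$ shows that $F_a$ is acyclic. Such a carrier $I:D\rightrightarrows D$ is a *shift carrier* if, for each cell $c$ of $(D_a)_\sigma$, the chain $s_\#c$ is supported in $(I_a)_\sigma(c)$.

The *total complex* of a diagram is $TA=\bigoplus_{\sigma\in K}\sigma\otimes C(A_\sigma)$, where $\sigma\otimes c$ has degree $\dim\sigma+\dim c$. Its differential is $d=\delta+\partial$, with
$$\delta(\sigma\otimes c)=\sum_i(-1)^i\,\sigma_i\otimes(A_\sigma\to A_{\sigma_i})_\#c,\qquad \partial(\sigma\otimes c)=(-1)^{\dim\sigma}\sigma\otimes\partial c.$$
Here the $\sigma_i$ are the facets of $\sigma$, and $\delta=0$ when $\sigma$ is a vertex. Filtering by $\dim\sigma$ gives the spectral sequence
$$E^1_{p,q}(A)=\bigoplus_{\dim\sigma=p}H_q(A_\sigma)\ \Longrightarrow\ H_{p+q}(TA).$$
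For the diagram of intersections of a cover, this is the Mayer–Vietoris spectral sequence.

**Theorem 1.** *Let $F:D\rightrightarrows L$ and $G:L\rightrightarrows D$ be $(\varepsilon,K)$-acyclic carriers. Let $I$ and $J$ be $(2\varepsilon,K)$-acyclic shift carriers on $D$ and $L$, with $G_{a+\varepsilon}F_a\subseteq I_a$ and $F_{a+\varepsilon}G_a\subseteq J_a$ for all $a$.*

*Then there are filtration-preserving chain maps $f_a:TD_a\to TL_{a+\varepsilon}$ and $g_a:TL_a\to TD_{a+\varepsilon}$ such that, for all $a\le b$,*
$$sf_a\simeq f_bs,\qquad sg_a\simeq g_bs,\qquad g_{a+\varepsilon}f_a\simeq s,\qquad f_{a+\varepsilon}g_a\simeq s\tag{3}$$
*by filtration-preserving homotopies. These maps induce an $\varepsilon$-interleaving of the spectral sequences $E(D)$ and $E(L)$ from page 1 on, and an $\varepsilon$-interleaving of their abutments.*

In the notation of [TP], this gives $d_I^1(E(D),E(L))\le\varepsilon$, which is their Theorem 6.5.

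## 3. The proof

Say that a homogeneous linear map $h:TA\to TB$ is *carried* by a $K$-carrier $F$ if
$$h(\sigma\otimes c)=\sum_{\tau\subseteq\sigma}\tau\otimes h_{\tau\sigma}(c)\qquad\text{with}\qquad h_{\tau\sigma}(c)\in C\big(F_\tau(c|\tau)\big).$$
We call the chains $h_{\tau\sigma}(c)$ the *entries* of $h$. A carried map preserves the filtration, because $\tau\subseteq\sigma$.

**Lemma 2.** *If $F$ carries $h$ and $G$ carries $h'$, then $GF$ carries $h'h$.*

*Proof.* For $\rho\subseteq\tau\subseteq\sigma$, condition (1) gives $G_\rho\big(F_\tau(c|\tau)|\rho\big)\subseteq G_\rho F_\rho(c|\rho)$. ∎

The differential $d$ is carried by the identity. Hence the maps carried by $F$ form a chain complex under $[d,h]=dh-(-1)^{\deg h}hd$.

*Row $q$* of $TB$ is $\bigoplus_\tau\tau\otimes C_q(B_\tau)$. The map $\delta$ preserves each row, and $\partial$ lowers the row by one. Let $\pi:TB\to C(K)$ send $\tau\otimes c$ to $\tau$ if $c$ is a vertex, and to $0$ otherwise. This is a chain map.

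**Lemma 3.** *Let $z:TA\to TB$ be carried by an acyclic $K$-carrier $F$, with $[d,z]=0$ and $\pi z=0$. Then $z=[d,h]$ for some $h$ carried by $F$ with $\pi h=0$.*

*Proof.* Suppose that $z$ takes values in rows $\ge q$, as it does for $q=0$. Let $z_q$ be its component in row $q$. Every entry of $z_q$ is a reduced $q$-cycle. For $q=0$ this is the equation $\pi z=0$. For $q>0$ it is $\partial z_q=0$, the component of $[d,z]=0$ in row $q-1$.

Each entry therefore bounds in its acyclic complex $F_\tau(c|\tau)$. Choosing a filling for each entry gives a carried map $h_{q+1}$ into row $q+1$ with $\partial h_{q+1}=z_q$. Then
$$[d,h_{q+1}]=z_q+\big(\delta h_{q+1}\pm h_{q+1}d\big),$$
and the term in parentheses takes values in row $q+1$. So $z-[d,h_{q+1}]$ satisfies the hypotheses on $z$ and takes values in rows $\ge q+1$.

Repeat, and put $h=h_1+h_2+\cdots$. The process stops in each degree, because row $q$ lies in degrees $\ge q$. Thus $z=[d,h]$. Also $\pi h=0$, since $h$ has no component in row $0$. ∎

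Call a chain map $f$ of total complexes a map *over $K$* if $\pi f=\pi$.

**Corollary 4.** *An acyclic $K$-carrier $F$ carries a chain map over $K$. Any two such maps are homotopic by a carried homotopy.*

*Proof.* For each vertex $c$ of $A_\sigma$, choose a vertex $v$ of $F_\sigma(c)$ and put $f_0(\sigma\otimes c)=\sigma\otimes v$. Let $f_0$ vanish on the other generators. Then $f_0$ is carried and $\pi f_0=\pi$, so $\pi[d,f_0]=0$. Lemma 3 gives $[d,f_0]=[d,h]$ with $\pi h=0$, and $f_0-h$ is the required map. For the second claim, apply Lemma 3 to the difference of the two maps. ∎

*Proof of Theorem 1.* Choose chain maps $f_a$ and $g_a$ over $K$, carried by $F_a$ and $G_a$. The shifts $s$ are also chain maps over $K$. By Lemma 2 and the hypotheses, the two sides of each relation in (3) have a common acyclic carrier. In order, these carriers are
$$F_bs,\qquad G_bs,\qquad I_a,\qquad J_a.$$
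Corollary 4 gives the four homotopies.

Filtration-preserving chain maps induce morphisms of spectral sequences. A filtration-preserving homotopy descends to the associated graded complex. Hence the relations (3) become equalities on $E^1$, and therefore on every later page. They also become equalities on total homology. ∎

## 4. Two complements

**Realizations.** The realization $\Delta A$ has cells $\sigma\times c$. The closure of $\sigma\times c$ consists of the cells $\tau\times c'$ with $\tau\subseteq\sigma$ and $c'\in c|\tau$. The product formula for cellular boundaries gives $C(\Delta A)=TA$. So Theorem 1 already interleaves the persistent homology of $\Delta D$ and $\Delta L$.

Theorem 5.2 of [TP] asserts this at the level of carriers, and that form follows too. As in [TP], let $\widehat F(\sigma\times c)$ be the union of the cells $\tau\times c'$ with $\tau\subseteq\sigma$ and $c'\in F_\tau(c|\tau)$. The inclusion in Lemma 2 says that
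$$\widehat G\,\widehat F\subseteq\widehat{GF}.$$
Since $\widehat{\mathrm{id}}$ is closure, the cases $G=\mathrm{id}$ and $F=\mathrm{id}$ show that this construction yields carriers. The definition gives $\widehat F_b\,\widehat s=\widehat{F_bs}$. Thus all the inclusions assumed in Theorem 1 pass to the realizations, and $\widehat I,\widehat J$ carry the shifts.

If $F$ is acyclic, then $\pi$ maps $C(\widehat F(\sigma\times c))$ onto the chains of the simplex $\sigma$. The kernel is exact, by clearing the rows of a cycle as in Lemma 3. So $\widehat F(\sigma\times c)$ is acyclic. This applies in particular to $F_bs$. Hence $\widehat F,\widehat G,\widehat I,\widehat J$ form a filtration-preserving $\varepsilon$-acyclic equivalence, which is [TP, Theorem 5.2].

**The pages need no shift carriers.** The first two relations in (3) do not use $I$ or $J$. The diagonal entries $c\mapsto (f_a)_{\sigma\sigma}(c)$ form an augmentation-preserving chain map carried by $(F_a)_\sigma$. Its effect on homology depends only on that carrier, by Corollary 4 with $K$ a point. On $E^1$, the map $f_a$ is the direct sum of these local maps, and likewise for $g_a$.

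Morphisms of spectral sequences that agree on $E^1$ agree on later pages. So to interleave the spectral sequences one can drop $I$ and $J$. It suffices that $F$ and $G$ induce an $\varepsilon$-interleaving on homology at each $\sigma$ separately.

## 5. Changing the cover

This section is independent of the preceding proof.

A persistence module is *$\kappa$-trivial* if its shift $s^\kappa$ by $\kappa$ is zero. A *$\kappa$-inverse* of a morphism $\theta$ is a morphism $\psi$ in the opposite direction, shifted by $\kappa$, with $\theta\psi=s^\kappa$ and $\psi\theta=s^\kappa$. The pair $(s^\kappa\theta,\psi)$ is then a $\kappa$-interleaving.

Let $\mathcal V$ and $\mathcal U$ be finite covers of a filtered complex $X$ by filtered subcomplexes, with intersections $V_\sigma$ and $U_\tau$. Suppose that $\mathcal V$ refines $\mathcal U$. A refinement map $\rho$ induces a map of double complexes, and so a morphism $\theta:E(X,\mathcal V)\to E(X,\mathcal U)$.

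Put $\mathcal H_k(\tau)=\check H_0(\mathcal V|_{U_\tau};H_k)$, and let $\iota_\tau:\mathcal H_k(\tau)\to H_k(U_\tau)$ be the natural map. Following Serre [S, §§28–29], form the double complex $\bigoplus_{\sigma,\tau}H_k(V_\sigma\cap U_\tau)$. Its augmentation to $\check C(\mathcal V;H_k)$ is a quasi-isomorphism, because each $V_\sigma$ lies in a member of $\mathcal U$. Its other edge map is therefore a map
$$\Phi:\check H_p(\mathcal V;H_k)\to\check H_p(\mathcal U;\mathcal H_k).$$
On $E^2$ we have $\theta=\iota_*\Phi$. Indeed, the Alexander–Whitney map
$$[i_0,\dots,i_p]\mapsto\sum_j[i_0,\dots,i_j]\otimes[\rho i_j,\dots,\rho i_p]$$
is a section of the first augmentation, and its composite with the augmentation to $\check C(\mathcal U;H_k)$ is $\rho$.

The hypotheses of [TP, Theorem 7.10] are:

> **(H)** In all degrees, $\Phi$ has $\varepsilon$-trivial kernel and cokernel, and every $\iota_\tau$ has $\nu$-trivial kernel and cokernel.

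The stated conclusion is a $2(\varepsilon+\nu)$-interleaving of spectral sequences from page 2 on. The argument there shows that the proposed inverse commutes with the differentials only on the image of $\theta$. In fact no dimension-free bound holds.

**Proposition 5.** *For every integer $N\ge1$ there are covers as above, with nerves of dimension at most $2N+3$, that satisfy (H) with $\varepsilon=1$ and $\nu=0$, but whose spectral sequences are not $\kappa$-interleaved from page 2 on for any $\kappa<N/2$.*

*Proof.* **The covers.** Put $n=2N+2$ and $[p]=\{0,\dots,p\}$. Triangulate $S^n\subset\mathbb R^{[n]}$ by the hyperplanes $x_i=x_j$ and $x_i=0$. For $i,p\in[n]$, let
$$A_i(p)=\{x\in S^n: x_i\ge x_j\text{ for all }j\in[p]\}.$$
For fixed $p$ these subcomplexes cover $S^n$. They grow as $p$ decreases.

For nonempty $\sigma\subseteq[n]$, the intersection $A_\sigma(p)$ is cut out of $S^n$ by a convex cone. If $\sigma=[p]$, it is a sphere $S^{n-p}$. Otherwise the cone contains a vector $y$ but not $-y$: take $y=e_i$ with $i\in\sigma\setminus[p]$, or $y=-e_j$ with $j\in[p]\setminus\sigma$. The normalized straight-line homotopy then contracts $A_\sigma(p)$ to $y$.

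Let $X=B_+\cup B_-$ be the suspension of $S^n$, where $B_\pm=\mathrm{Cone}_\pm S^n$. It is empty before time $0$ and constant from then on. For $0\le t<N$, put
$$u=N-\lfloor t\rfloor,\qquad v=N+2,\qquad w=n-\lfloor t\rfloor,$$
so that $1\le u\le v-2$ and $v<w\le n$. Define
$$V_i(t)=A_i(u)\ \cup\ \mathrm{Cone}_+A_i(v)\ \cup\ \mathrm{Cone}_-A_i(w).$$
For $t\ge N$, put $V_i(t)=X$. Let $\mathcal V=\{V_i\}_{i\in[n]}$ and $\mathcal U=\mathcal V\cup\{B_-\}$.

**The second pages.** Fix $0\le t<N$. Since $A_i(u)$ contains $A_i(v)$ and $A_i(w)$, the formula for $V_i$ also holds with $\sigma$ in place of $i$. Attaching a cone along a contractible subcomplex is a homotopy equivalence. This gives the following homotopy types, and the inclusions between spheres on the same line are equivalences.

| $\sigma$ | $V_\sigma$ | $V_\sigma\cap B_+$ | $V_\sigma\cap B_-$ | class and bidegree |
|---|---|---|---|---|
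| $[u]$ | $S^{n-u}$ | $S^{n-u}$ | $S^{n-u}$ | $\alpha$ at $(u,n-u)$ |
| $[v]$ | $S^{n+1-v}$ | $S^{n+1-v}$ | point | $\beta$ at $(v,n+1-v)$ |
| $[w]$ | $S^{n+1-w}$ | point | $S^{n+1-w}$ | $\gamma$ at $(w,n+1-w)$ |
| other | point | point | point | none |

All these spaces are connected. So row $0$ contributes only a one-dimensional $E^2_{0,0}$ to each spectral sequence, and we ignore it. There is no room for $d^1$ between the listed classes. Hence $E^2(X,\mathcal V)$ has basis $\alpha,\beta,\gamma$.

As $B_-$ is contractible, each positive row of $E^1(X,\mathcal U)$ is the mapping cone of the corresponding row of $E^1(B_-,\mathcal V)\to E^1(X,\mathcal V)$. Thus on $E^2$ the map $\theta$ is onto, with kernel spanned by $\alpha$ and $\gamma$.

For $t\ge N$, both covers contain $X$. Both second pages are then $H_*(X)$ in column $0$, and $\theta$ is an isomorphism.

**The hypotheses.** The map $\iota_\tau$ is an isomorphism whenever $U_\tau$ lies in a member of $\mathcal V$. The only other case is $U_\tau=B_-$ with $t<N$. There the table gives an isomorphism, because $u,w\ge1$. So we may take $\nu=0$, and $\Phi$ is identified with $\theta$ on $E^2$. In each bidegree its kernel is supported in one interval $[j,j+1)$. So we may take $\varepsilon=1$.

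**The last pages.** Since $B_+$ is contractible, $d^{v-u}\beta$ is a nonzero multiple of $\alpha$ in $E(B_+,\mathcal V)$. By naturality the same equation holds in $E(X,\mathcal V)$. The class $\alpha$ is still nonzero on that page, because $\gamma$ could hit it only on the later page $w-u$. Hence $E^\infty_{v,n+1-v}(X,\mathcal V)=0$ at all times.

In $E(X,\mathcal U)$, the class $\beta$ survives and accounts for all of $H_{n+1}(X)$ when $0\le t<N$. So $E^\infty_{v,n+1-v}(X,\mathcal U)$ is the interval module on $[0,N)$. This module is $\kappa$-interleaved with zero only if $2\kappa\ge N$. Both spectral sequences reach $E^\infty$ by page $n+2$, which proves the claim. ∎

Taking $N=5$ contradicts [TP, Theorem 7.10].

One can also arrange that the covering sets are fixed subcomplexes with the induced filtration. Filter $X\times[0,N]$ by $X\times[0,\min(\lfloor t\rfloor,N)]$, and use the sets $B_-\times[0,N]$ and $\bigcup_{j=0}^NV_i(j)\times[j,N]$. Projection to $X$ is a homotopy equivalence on every intersection, naturally in $t$, so the computation is unchanged.

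The constant of [TP] is valid for $E^2$ as a bigraded module. For the whole spectral sequence, a factor linear in the dimension suffices.

**Proposition 6.** *Assume (H), and let both nerves have dimension at most $m$. Then $\theta$ has a $2(\varepsilon+\nu)$-inverse on the bigraded module $E^2$. As a morphism of spectral sequences from page 2 on, it has a $6(m+1)(\varepsilon+2\nu)$-inverse.*

By Proposition 5, the linear growth in $m$ cannot be improved.

*Proof.* We use two elementary facts.

(a) If $M'\to M\to M''$ is exact, $M'$ is $\kappa'$-trivial and $M''$ is $\kappa''$-trivial, then $M$ is $(\kappa'+\kappa'')$-trivial.

(b) A map $\varphi$ with $\kappa$-trivial kernel and cokernel has a $2\kappa$-inverse. It sends $y$ to $s^\kappa x$, where $\varphi x=s^\kappa y$ (compare [GS, §4] and [TP, Lemma 7.9]). The result is independent of the choice of $x$, so this inverse is natural in commutative squares of such maps.

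By (b), $\Phi$ has a $2\varepsilon$-inverse. The maps $\iota_\tau$ have $2\nu$-inverses natural in $\tau$, so $\iota_*$ has a $2\nu$-inverse. This proves the first claim. With (a), it also shows that $\theta$ has $\eta$-trivial kernel and cokernel on $E^2$, where $\eta=\varepsilon+2\nu$.

To pass to later pages, we use two standard facts about a complex $T$ with a filtration $P$ that is finite in each degree.

- The décalage $Q_pT_\ell=\{x\in P_{p+\ell}T_\ell:dx\in P_{p+\ell-1}T_{\ell-1}\}$ satisfies $E^r(Q)\cong E^{r+1}(P)$ for $r\ge1$. The isomorphism is natural and preserves total degree [D, 1.3.4].
- The term $E^r_p(Q)$ is naturally the image of $H(Q_p/Q_{p-r})\to H(Q_{p+r-1}/Q_{p-1})$ [CE, XV.1].

Apply these to the two Mayer–Vietoris total complexes. Let $Z_{ij}$ be the mapping cone of the refinement map on $Q_i/Q_j$. It is filtered with quotients $Z_{p,p-1}$ for $j<p\le i$. Each $H_\ell(Z_{p,p-1})$ is an extension formed from a cokernel of $\theta$ on $E^2$ in total degree $\ell$ and a kernel in total degree $\ell-1$. Each total degree of $E^2$ has at most $m+1$ nonzero positions. By (a), $H_\ell(Z_{ij})$ is therefore $\kappa$-trivial, where $\kappa=2(m+1)\eta$.

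Thus refinement has $\kappa$-trivial kernel and cokernel on every $H(Q_i/Q_j)$. On the image that describes $E^r_p(Q)$, its kernel embeds in the kernel on $H(Q_{p+r-1}/Q_{p-1})$. Its cokernel is a quotient of the cokernel on $H(Q_p/Q_{p-r})$. So $\theta$ has $\kappa$-trivial kernel and cokernel on every page $r\ge2$.

Now (b) gives a $2\kappa$-inverse $\psi^r$ on each page, commuting with $d^r$. Both $H(\psi^r)$ and $\psi^{r+1}$ are $2\kappa$-inverses of $\theta$ on page $r+1$. Their difference takes values in $\ker\theta$, so $s^\kappa$ kills it. Hence the maps $s^\kappa\psi^r$ form a morphism of spectral sequences, and it is a $3\kappa$-inverse of $\theta$. ∎
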